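\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\def\se{\sqrt{\varepsilon}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf\LARGE A sharp threshold for the uniqueness of mixed-mode\\[0.2cm]
cycles in a three time scale phantom burster}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We study a model of GnRH secretion in which a slow FitzHugh--Nagumo oscillator drives a faster one. Its three time scales are set by two small parameters $\eps$ and $\delta$, and its orbits alternate a surge, small oscillations and pulses. Krupa, Vidal, Desroches and Cl\'ement stated that the periodic orbit is unique and stable, even during canard transitions, when $\delta/\eps$ lies below a certain bound. We find the optimal bound. It is an explicit number $\kappa_*$, determined by the contraction of the surge and the expansion of three canards. Below $\kappa_*$ the periodic orbit is unique and attracting for all parameter values. Above $\kappa_*$, parameters with a saddle cycle and several periodic orbits become dense as $\eps\to0$. The number $\kappa_*$ is smaller than the earlier bound, which therefore needs correcting. We also prove that no bound on $\delta/\eps$ is needed outside a set of parameters of vanishing measure. The results hold for all $\delta\le\se/\log^2\eps$.

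\medskip
\noindent\textbf{Keywords:} slow-fast systems, three time scales, mixed-mode oscillations, canards, delayed Hopf bifurcation, limit cycles, GnRH secretion.

\medskip
\noindent\textbf{AMS Classification:} 34C25, 34C26, 34E15, 34E17, 92B05.

\section{Introduction}

On a mixed-mode oscillation (MMO), small oscillations alternate with large relaxation oscillations. In slow-fast systems the small ones are often produced near a folded singularity, to which the global flow brings the orbit back \cite{SW,BKW,review}. With a third time scale, the folded singularity interacts with a delayed Hopf bifurcation \cite{Nei,KW,LRV}. The number of oscillations changes when the orbit passes through a canard, that is, when it follows a repelling slow manifold \cite{BCDD}. Canards expand distances exponentially, and they are responsible for exceptional cycles and for horseshoes in periodically forced systems \cite{GI,Hai}. Whether an MMO remains unique and stable through these transitions depends on the balance between this expansion and the contraction elsewhere.

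We determine this balance for the system
\begin{equation}\label{model}
\begin{aligned}
\eps\delta\,x'&=-y+f(x), &\qquad \delta X'&=-Y+g(X),\\
\delta\,y'&=a_0x+a_1y+a_2+cX, & Y'&=X+b_1Y+b_2,
\end{aligned}
\end{equation}
where $f(x)=\lambda_3x^3+\lambda_1x$, $g(X)=\mu_3X^3+\mu_1X$, $\lambda_3,\mu_3<0$ and $\lambda_1,\mu_1,a_i,c>0$. It was introduced in \cite{CF,CV} as a model of the secretion of gonadotropin releasing hormone (GnRH). The \emph{Regulator} $(X,Y)$ performs a relaxation oscillation. It drives the \emph{Secretor} $(x,y)$ through a surge, a pause made of small oscillations, and a train of pulses.

The closest earlier work is that of Krupa, Vidal, Desroches and Cl\'ement \cite{KVDC}. Their main theorem asserts the existence of a unique stable limit cycle under four geometric hypotheses (H1)--(H4) and a fifth one, (H5), which bounds $\delta/\eps$. The idea of weighing the contraction of the surge against the expansion of the canards is theirs. Later articles treat a piecewise linear version of the model \cite{FG}, spike adding in a slowly forced FitzHugh--Nagumo system \cite{MCA}, and other three time scale bursters \cite{PW}. To our knowledge the range of validity of the uniqueness statement has not been revisited.

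We prove three things. First, uniqueness for \emph{all} parameter values holds when $\delta/\eps$ is below an explicit number $\kappa_*$. Second, it fails as soon as $\delta/\eps$ is above $\kappa_*$. So (H5) cannot simply be dropped, and in fact its constant must be lowered. Third, for \emph{most} parameter values (H5) can be dropped, and uniqueness extends from $\delta=O(\eps)$ to $\delta\le\se/\log^2\eps$. Up to the logarithm, this is the whole range in which the pause is longer than a pulse.

Several tools are borrowed. The expansion constants are slow divergence integrals \cite{DR,KS}. The Lyapunov function of \S\ref{sec-chart} comes from the first integral in the rescaling chart of a canard point \cite{KS}. The use of complex time in \S\ref{sec-pause} follows Neishtadt and Callot \cite{Nei,Ben}. Topological degree was used to find periodic canards in \cite{PPZ}.

In \S\ref{sec-setting} we give the hypotheses and state the main result, Theorem~\ref{main}. Section~\ref{sec-local} contains the local analysis at the folds and ends with the description of the pause (Theorem~\ref{pause}). Theorem~\ref{main} is proved in \S\ref{sec-proof}, and \S\ref{sec-concl} lists what remains open.

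\section{The phantom burster and its threshold}\label{sec-setting}

\subsection{Constraints on the parameters}

Let $\pm x_f$ and $\pm\gamma$ be the critical points of $f$ and $g$, and put
\[
h(x)=a_0x+a_1f(x),\qquad G(X)=X+b_1g(X)+b_2,\qquad X_f=-\frac{h(x_f)+a_2}{c}.
\]
We use the setting of \cite{KVDC}, with its qualitative assumptions made precise.

\medskip\noindent
\textbf{(H0)} $G<0$ on $[-2\gamma,-\gamma]$, $G>0$ on $[\gamma,2\gamma]$, and $a_0>3a_1\lambda_1$.

\medskip\noindent
The last inequality says that $h'>0$ on $[-2x_f,2x_f]$. By the other two, for small $\delta$ the Regulator has a hyperbolic attracting cycle. It converges to the singular cycle formed by the arcs $\gamma\le|X|\le2\gamma$ of $Y=g(X)$ and two horizontal jumps \cite{KS}. \emph{The Regulator is always taken on this cycle.} Let $X_{\min}$ be the minimum of $X$ on it.

\medskip\noindent
\textbf{(H1)} $c(X_f-X_{\min})=\sigma\se$, with $0<\sigma<\sigma_0$.

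\medskip\noindent
Here $\sigma_0$ is a small constant, independent of $\eps$ and $\delta$, fixed in \S\ref{sec-pause}. In \cite{KVDC}, $X_{\min}$ is taken just below $X_f$, so that the quasi steady state of the pause is a focus. This requires the scale $\se$. We use $\sigma$ as a parameter in place of $a_2$. Then $a_2+cX$ tends to $w_0(X)=c(X+2\gamma)-h(x_f)$.

\medskip\noindent
\textbf{(H2)--(H4)} $w_0(-\gamma)<h(x_f)$, \ $w_0(2\gamma)<\max_{x>0}h(x)$, \ $w_0(\gamma)>h(x_f)$.

\medskip\noindent
So the Secretor still oscillates at $X=-\gamma$, and for $\gamma\le X\le2\gamma$ it has a stable node at a point $x_n(X)<-x_f$ with $h(x_n)+w_0(X)=0$.

Let $w_\downarrow(t)$ and $w_\uparrow(t)$ be the values of $w_0(X)$ along the jumps $\dot X=g(X)-g(\gamma)$ and $\dot X=g(X)-g(-\gamma)$, with $w_\downarrow(0)=w_\uparrow(0)=h(x_f)$. In \cite[\S4.3]{KVDC} it is assumed that the surge ends without a canard. We state this as follows.

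\medskip\noindent
\textbf{(HJ)} The solution of $f'(x)\dot x=h(x)+w_\downarrow(t)$ that tends to $x_n(\gamma)$ as $t\to-\infty$ satisfies $x<-x_f$ for all $t\le0$.

\medskip\noindent
This solution cannot reach $-x_f$ before $t=0$. So (HJ) is automatic if the folded singularity $(x,t)=(-x_f,0)$ is a focus, that is, if $a_0^2<4f''(-x_f)|\dot w_\downarrow(0)|$. For the values used in \cite{KVDC},
\[
c=0.69,\ a_0=1,\ a_1=0.02,\ b_1=0,\ b_2=-0.8,\ \lambda_1=1.5,\ \mu_1=4,\ \lambda_3=\mu_3=-1,
\]
the right side is about $46$, and (H0), (H2)--(H4) hold as well. We fix $t_J>0$ and $0<\rho<x_f/4$ such that the solution in (HJ) satisfies $x<-x_f-2\rho$ for $t\le t_J$.

\subsection{Reduction to a forced Li\'enard system}

Let $t$ be the original time divided by $\delta$. With $z=y+\eps a_1x$, $F(x)=f(x)+\eps a_1x$ and $w=a_2+cX$, the Secretor becomes
\begin{equation}\label{S}
\eps\dot x=F(x)-z,\qquad \dot z=h(x)+w(t).
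\end{equation}
In the proofs $x_f$ denotes the fold of $F$, which differs from that of $f$ by $O(\eps)$.

Choose $x_M>2x_f$ with $h'>0$ on $[-x_M,x_M]$ and $h(x_M)>\sup|w|$. For a large constant $L_0$ the parallelogram
\[
\mathcal Q=\{|x|\le x_M,\ |z+L_0\eps x|\le F(-x_M)-L_0\eps x_M\}
\]
is forward invariant. Indeed, on its upper side $z-F(x)$ is at least a fixed multiple of $x+x_M$, so the derivative $h+w+L_0(F-z)$ of $z+L_0\eps x$ is negative. On its left side $\dot x\ge0$, and the other two sides are symmetric. We only consider orbits in $\mathcal Q$. This leaves out the two remote saddles of the Secretor.

We assume throughout that
\begin{equation}\label{range}
0<\delta\le\se/\log^2\eps .
\end{equation}
We write $A\lesssim B$ if $A\le CB$ for some constant $C>0$, and $A\asymp B$ if also $B\lesssim A$. Two small numbers $r\ll\eta\ll\rho$ will be fixed before $\eps$. Constants may depend on them, except that those in $O(\eta)$ and $O(\sqrt\eta)$ depend on neither, and those in $O(r)$ do not depend on $r$. The symbol $o(1)$ refers to $\eps\to0$, and $o_\eta(1)$ to $\eps\to0$ followed by $\eta\to0$. All estimates are uniform in $\delta$, in the orbit, and on compact sets of the other parameters.

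\subsection{The forcing along one period}

Put $b^\pm(t)=h(x_f)\pm w(t)$. The equilibrium of the frozen Secretor is at the upper fold $x_f$ when $b^+=0$, and at the lower fold $-x_f$ when $b^-=0$. We have
\begin{equation}\label{Xdd}
\ddot X=g'(X)\dot X-\delta(X+b_1Y+b_2).
\end{equation}
Thus $\ddot X=-\delta G(X)$ when $\dot X=0$, and $X$ has one maximum and one minimum per period. Let $t=0$ be the time at which $b^-$ becomes positive, at the end of the surge. Let $t_0$ and $t_3$ be the next times at which $b^+$ and $b^-$, respectively, become negative. On bounded intervals, $w(t)\to w_\downarrow(t)$ and $w(t_3+t)\to w_\uparrow(t)$ in $C^1$. Put
\[
k=-g'(-2\gamma),\qquad \nu=-\frac{cG(-2\gamma)}{k}>0,\qquad T_p=\frac{\sigma\se}{\nu\delta},\qquad\beta=\frac{b^+}{\se}.
\]
Near $X=-2\gamma$, equation \eqref{Xdd} reads $\ddot w=-(k+o(1))\dot w+(k\nu+o(1))\delta$. We integrate it using (H1) and $\delta\log(1/\delta)=o(\se)$. This gives $t_0=(\frac1{2k}+o(1))\log\frac1\eps$ and, for $t_0-O(1)\le t\le t_0+4T_p$,
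\begin{equation}\label{beta}
\beta=\sigma\Big(e^{-k(t-t_0)}-1+\frac{t-t_0}{T_p}\Big)+o(1),\qquad
\dot\beta=-k\sigma e^{-k(t-t_0)}+o(1).
\end{equation}
It also gives $|\dot w|\lesssim b^++\se$ on $[0,t_0]$, and $\dot w\asymp\delta$ from time $t_0+T_p$ until $b^+$ reaches a fixed positive level.

\subsection{Statement of the main theorem}

Let $\tau(x)\ge0$ solve $d\tau/dx=f'(x)/(h(x)+w_\uparrow(\tau))$ with $\tau(-x_f)=0$. This is the singular canard of the folded saddle met at time $t_3$. It is unique because the right side decreases with $\tau$. Define
\begin{gather*}
C_3=\int_\gamma^{2\gamma}\frac{h'(x_n(X))\,g'(X)}{f'(x_n(X))\,G(X)}\,dX,\qquad
K_+=\int_{-x_f}^{x_f}\frac{f'(x)^2\,dx}{h(x_f)-h(x)},\\
K_-=\int_{-x_f}^{x_f}\frac{f'(x)^2\,dx}{h(x)+w_\uparrow(\tau(x))},\qquad\qquad
\boxed{\ \kappa_*=\frac{C_3}{2K_++K_-}\ }.
\end{gather*}
The number $C_3$ is the contraction constant of \cite{KVDC}. To count oscillations, let $\alpha=-f''(x_f)$ and let
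\[
T(w)=\int_{x_f}^{2x_f}|f'(x)|\Big(\frac1{h(x)+w}+\frac1{h(x)-w}\Big)dx
\]
be the singular period of the pulses. Put
\[
N_1=\frac1{2kT(-h(x_f))},\quad
N_2=\frac1{2\pi\nu}\int_{-\sigma}^{\sigma}\sqrt{a_0-\Big(\frac{\alpha\beta}{2a_0}\Big)^2}\,d\beta,\quad
N_3=\int_{-2\gamma}^{-\gamma}\frac{g'(X)\,dX}{G(X)T(w_0(X))}.
\]

\begin{theorem}\label{main}
Assume (H0)--(H4), (HJ) and \eqref{range}. The following statements hold for the orbits in $\mathcal Q$ when $\eps$ is sufficiently small.
\begin{enumerate}
\item[(a)] After at most one period of the Regulator, every orbit makes in each period one surge, $(N_1+o(1))\log\frac1\eps$ pulses, $(N_2+o(1))/\delta$ small oscillations and $(N_3+o(1))/\delta$ further pulses. At least one orbit has the period of the Regulator.
\item[(b)] Fix $\kappa<\kappa_*$. If $\delta\le\kappa\eps$, there is exactly one periodic orbit. It is exponentially stable and attracts every orbit in $\mathcal Q$.
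\item[(c)] Fix $\kappa>\kappa_*$ and any neighbourhood of the given $(\mu_1,\mu_3,b_2,\sigma)$. If $\delta\ge\kappa\eps$, this neighbourhood contains a nonempty open set on which there is a saddle cycle with the period of the Regulator, and at least one other periodic orbit.
\item[(d)] Multiply the right sides of the two Secretor equations by $e^s$, where $|s|\le s_0$ and $s_0$ is a small constant. Whatever the ratio $\delta/\eps$, the conclusion of (b) holds for all $s$ outside a set of Lebesgue measure $o(1)$.
\end{enumerate}
\end{theorem}

The family in (d) lies within the model \eqref{model}: it replaces $(\eps,a_i,c)$ by $(e^{-s}\eps,e^sa_i,e^sc)$.

Hypothesis (H5) of \cite{KVDC} reads $\delta/\eps<C_3/(2C_4)$, where
\[
C_4=\int_{-x_f}^{x_f}\frac{f'(x)^2\,dx}{h(x_f)+h(x)+2a_2}.
\]
Since $h$ is odd and $a_2>0$, we have $C_4<K_+$, and so $\kappa_*<C_3/(2C_4)$. By (c), hypothesis (H5) implies neither that the return map is a contraction nor that the periodic orbit is unique. There are two reasons. A maximal canard at the upper fold expands with exponent $K_+$, not $C_4$. Also, a canard can occur on entering the pause, in addition to the two considered in \cite{KVDC}.

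\section{Local analysis near the folds}\label{sec-local}

The reflection $(x,z,w)\mapsto-(x,z,w)$ exchanges the two folds, and $b^+$ with $b^-$. We write all local arguments at the upper fold, with $b=b^+$, and apply them to the lower fold by reflection.

\subsection{Coordinates and elementary estimates}

Put
\[
\xi=x_f-x,\quad V=\dot\xi,\quad p=F'(x),\quad q=h'(x),\quad V_0=\frac{h(x_f)-h(x)}{p},\quad D=V-V_0 .
\]
The function $V_0(\xi)$ is smooth and positive for $0\le x\le x_M$, and we use $D$ only there. System \eqref{S} gives $\eps V=z-F(x)$ and
\begin{equation}\label{VD}
\eps\dot V=pV+\dot z,\qquad \eps\dot D=\tilde pD+\tilde b,\qquad\text{where }\ \tilde p=p-\eps V_0',\quad\tilde b=b-\eps V_0V_0'.
\end{equation}
A \emph{variation} is a solution $U=(u,v)$ of $\eps\dot u=pu-v$, $\dot v=qu$. Its Wronskian with the vector field, $\omega=\dot zu-\dot xv$, and its \emph{phase} $\theta=u/\dot x$ satisfy
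\begin{equation}\label{phase}
\dot\omega=\frac p\eps\,\omega+\dot wu,\qquad\dot\theta=\frac{\omega}{\eps V^2}.
\end{equation}

\begin{lemma}\label{branch}
Fix $p_0>0$ and suppose that $p\le-p_0$ on $[t',t'']$. Let $m=u/v$ satisfy $m(t')\ge-2/p_0$. Then $\dot v/v=qm\ge-O(1)$ on $[t',t'']$, and for $t\ge t'+\se$
\[
\dot x=\frac{\dot z}p+O(\eps),\qquad m=\frac1p+O(\eps),\qquad \omega=\eps\Big(\frac{\dot w}{|p|}+O(\eps)\Big)u .
\]
If instead $p\ge p_0$, the first formula holds for $t\le t''-\se$.
\end{lemma}

\begin{proof}
We have $\eps\ddot x=p\dot x-\dot z$ and $\eps\dot m=pm-1-\eps qm^2$. Initially $\dot x=O(1/\eps)$, and the half-line $m\ge-2/p_0$ is invariant. So $\dot x$ and $m$ are bounded after a time $O(\eps\log\frac1\eps)$. From then on $p$ and $\dot z$ have bounded derivatives, and $\dot x$ and $m$ relax to within $O(\eps)$ of their quasi steady values. Then $\dot u=O(u)$, and the same argument applies to $\omega/\eps$. For $p\ge p_0$, reverse time.
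\end{proof}

In particular $D=b/|p|+O(\eps)$ on the right branch. An arbitrary variation is a combination of two to which the lemma applies, those with $m(t')=0$ and $m(t')=1$.

\begin{lemma}\label{turn}
Suppose that $|\dot z|\gtrsim\se$ and $|p|\le L|\dot z|$ on a time interval $J$. Then $V$ passes through the strip $|V|\le1/(2L)$ at most once, in the direction of the sign of $\dot z$, and in time $O(\se)$. Hence $x$ has at most one critical point in $J$, and $|J|\le8Lx_M+o(1)$.
\end{lemma}

\begin{proof}
In the strip, $\eps\dot V$ has the sign of $\dot z$ and modulus at least $|\dot z|/2$.
\end{proof}

\begin{lemma}\label{norm}
Let $\|U\|^2=\eps qu^2+v^2$ and $p_+=\max(p,0)$.
\begin{enumerate}
\item[(i)] We have $\frac d{dt}\log\|U\|\le p_+/\eps+O(|\dot x|)$, and $\int|\dot x|\,dt=O(\eps^{-1/2})$ on intervals of bounded length.
\item[(ii)] If in Lemma~\ref{turn} also $\dot z<0$ and $b=O(\se)$, then $\int_Jp_+\,dt\le K_++o(1)$.
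\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\|U\|^2$ is $2pqu^2+\eps\dot qu^2$. On a bounded interval, integration by parts gives $\eps\int\dot x^2dt=\int(F(x)-z)\,dx=O(1)$. This proves (i). It also shows that $|F(x)-z|\le\eps^{1/4}$ outside a set of times of measure $o(1)$. For (ii), integrate the bounded function $p_+/|\dot z|$ with respect to $z$. Outside that set, $p_+>0$ forces $x$ to be within $o(1)$ of the point of the middle branch at height $z$. The integral over the middle branch is $K_+$.
\end{proof}

\subsection{Regular pulses}

Let $\Sigma^\pm=\{x=\pm(x_f+\rho)\}$. A \emph{descent} begins when an orbit that follows an outer branch crosses $\Sigma^\pm$ towards the fold. Put $W=|\dot w|+\delta+\eps$. By \eqref{Xdd}, $W$ changes by a bounded factor in bounded time. We call a variation \emph{slow} at a section if $|\omega|\lesssim\eps W|\theta|$. By Lemma~\ref{branch}, this holds for every variation that had $m\ge-2/p_0$ earlier on the branch.

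A descent is \emph{regular} if $b\gtrsim\se$ and $W\lesssim b$ until it reaches $x=0$. These inequalities hold
\begin{equation}\label{regtimes}
\text{for $b^+$ on }[0,t_0-\eta]\cup[t_0+\tfrac32T_p,\,t_3+O(1)],\qquad\text{for $b^-$ on }[t_J,t_3-\eta].
\end{equation}

\begin{prop}\label{pulse}
On a regular descent $V\ge V_0$. The orbit jumps at height $F(x_f)+O(\se)$, and $\int p_+dt=O(\se)$. If it reaches the opposite section before time $t_3+\eta$, a slow variation is again slow there, and its phase has been multiplied by $\exp O(W/\sqrt b)$. The same holds, with initial phase $1$, for a variation that equals $(\dot x,\dot z)$ at some intermediate time.
\end{prop}

\begin{proof}
\emph{Step 1: the orbit.} Initially $D=b/|p|+O(\eps)>0$, and $\tilde b>0$ keeps $D$ positive. So $V\asymp1+D$, the descent takes bounded time, and $b$ changes by a bounded factor. We claim that
\begin{equation}\label{bar}
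-\tilde pD\le\tfrac32b .
\end{equation}
At a time of equality,
\[
\eps\frac d{dt}(-\tilde pD)=|\tilde p|(\tilde b-\tfrac32b)-\eps\frac{d\tilde p}{d\xi}VD\lesssim-b\Big(|\tilde p|+\frac\eps{|\tilde p|}\Big)\lesssim-\se\,b,
\]
while $\eps\dot b=O(\eps b)$. This proves \eqref{bar}. Next use $dD/d\xi=(\tilde pD+\tilde b)/(\eps V)$. The right side is $O(b/\eps)$ for $|\xi|\le2\se$. It is $\gtrsim\eps^{-1/2}$ on $[\se,2\se]$, and therefore $\gtrsim\xi/\eps$ afterwards. Hence
\begin{equation}\label{Dest}
D\lesssim\frac b{|\xi|+\se}\quad(\xi\le2\se),\qquad D\gtrsim\frac{\xi^2}\eps\quad(2\se\le\xi\le x_f).
\end{equation}
The second estimate only uses $b\gtrsim\se$ and $D\ge0$ at $\xi=\se$.

By \eqref{Dest}, the orbit goes from $\xi=2\se$ to $x=0$ in time $O(\se)$, at height $F(x_f)+O(\se)$. It then reaches $x=-\frac32x_f$ in time $O(\eps)$, with $V\asymp1/\eps$. We call this whole segment the \emph{jump}. Since $\dot D/D\ge p/\eps-O(1)$ for $x\ge0$, times $t'<t$ of the jump satisfy
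\begin{equation}\label{jump}
\exp\Big(\frac1\eps\int_{t'}^tp\Big)\lesssim\frac{V(t)}{V(t')} .
\end{equation}

\emph{Step 2: the phase up to $x=0$.} Put $\varrho=\omega/(\eps\theta)$. By \eqref{phase},
\begin{equation}\label{ric}
\frac{\dot\theta}\theta=\frac\varrho{V^2},\qquad\eps\dot\varrho=p\varrho-\dot wV-\frac{\eps\varrho^2}{V^2}.
\end{equation}
Let $P=D(1+D)$, and let $K=C_1W/b$ be evaluated at the section, with $C_1$ a large constant. Then $K=O(1)$, and $|\varrho|\le KP$ initially. From \eqref{VD} and \eqref{bar},
\[
\eps\dot P-pP=\tilde pD^2+(1+2D)\tilde b+O(\eps P)\ge\tilde p_+D^2+\tfrac13b(1+D)-O(\eps P).
\]
When $|\varrho|=KP$, the last two terms of \eqref{ric} have total modulus at most $K(\frac16b(1+D)+O(\eps P))$. By \eqref{Dest}, $\eps P=o(b(1+D))$ for $\xi\le2\se$, and $\eps P=o(\tilde pD^2)$ afterwards. So $|\varrho|\le KP$ persists, and
\[
\int\Big|\frac{\dot\theta}\theta\Big|dt\lesssim K\int\frac{D\,dt}{1+D}\lesssim K\Big(\se+\int_0^\rho\min(1,b/\xi)\,d\xi\Big)\lesssim\frac W{\sqrt b}.
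\]

\emph{Step 3: the Wronskian in the jump.} At $\xi=2\se$ we have $|\omega|/V\lesssim\eps KD|\theta|\lesssim\se W|\theta|$. Variation of constants in \eqref{phase}, with \eqref{jump} and $|u|=V|\theta|$, gives
\begin{equation}\label{omjump}
|\omega|\lesssim\se\,WV\sup|\theta|
\end{equation}
throughout the jump. So $\theta$ changes by a factor $1+O(\se W)$ between $x=0$ and $x=-\frac32x_f$.

\emph{Step 4: the landing.} From $x=-\frac32x_f$ to the opposite section we have $p\lesssim-1$ and $\dot z\lesssim-1$. Put $\vartheta=v/\dot z=\theta-\omega/(\dot x\dot z)$. At the start, $\vartheta=\theta(1+O(\se W))$ by \eqref{omjump}. In particular $m>0$, so the variation will be slow at the section. We have
\[
\dot\vartheta=\frac{q\omega}{\dot z^2}-\frac{\dot w}{\dot z}\vartheta,\qquad
\dot\omega=\Big(\frac p\eps+\frac{\dot w}{\dot z}\Big)\omega+\dot w\dot x\vartheta .
\]
By Lemma~\ref{turn}, $\int|\dot x|dt=O(1)$. The second equation and \eqref{omjump} then give $\int|\omega|dt\lesssim\se W\sup|\vartheta|$. By the first, $\vartheta$ is multiplied by $\exp O(W)$. At the section, $\theta=\vartheta(1+O(\eps W))$.

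A variation equal to $(\dot x,\dot z)$ has $\omega=0$ and $\theta=\vartheta=1$, so each step applies to it from that time on.
\end{proof}

Consecutive section times are a distance $\asymp1$ apart. On the sets \eqref{regtimes} we have $\int|\dot b|\,b^{-1/2}dt=O(1)$ by monotonicity, and $\int b^{-1/2}dt=O(1/\delta)$. Summing over the regular descents of one period gives
\begin{equation}\label{sum}
\sum W/\sqrt b\lesssim1+\eps/\delta .
\end{equation}

\subsection{The two folded saddles}

In this subsection either $t_*=t_0$, $b=b^+$ and $K_*=K_+$, or $t_*=t_3$, $b=b^-$ and $K_*=K_-$. In both cases $b$ vanishes at $t_*$, and $\dot b\lesssim-\se$ on bounded intervals around $t_*$. We work on such an interval, with an orbit whose descents have been regular up to time $t_*-\eta$.

The \emph{window} $[t_*-\eta,t_*+\eta]$ is \emph{clean} if $z\le F(x_f)-\eta$ throughout it. The orbit is \emph{captured} once $\xi\le0$ and $D<0$ at some time $t\ge t_*+\eta$. By Lemma~\ref{branch}, an orbit that follows the right branch away from the fold at such a time is captured.

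\begin{prop}\label{saddle}
\begin{enumerate}
\item[(i)] After $t_*+\eta$ the orbit spends at most one time interval in $\{\xi>0\}$ before it is captured, and this takes bounded time. From then on $D<0$ and $\xi\le O(\se)$. If $b\lesssim-1$, then after a further bounded time the orbit stays on the right branch, with $p\lesssim-1$. This part holds for any orbit in $\mathcal Q$.
\item[(ii)] We have $\int p_+dt\le K_*+o_\eta(1)$. If the window is clean, $\int p_+dt=O(\se)$.
\item[(iii)] Take the first descent towards this fold that has not reached $x=0$ by time $t_*-\eta$. After the first zero of $V$ on it, $\xi$ has no further local maximum larger than $x_f$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) After $t_*+\eta$ we have $\tilde b\lesssim-\se$, so the inequality $D<0$ is preserved. Lemma~\ref{turn} applies in $\{\xi>0\}$, with $L$ independent of $\eta$. A stay there thus ends in bounded time with $V\le0$, hence with capture. If $\xi\le0$ and $D\ge0$, then $V\ge V_0$, and in bounded time the orbit is captured or enters $\{\xi>0\}$.

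After capture $V\le V_0$. While $\xi\ge\se$ we have $\dot D\lesssim-\eps^{-1/2}$, so $V$ becomes negative within time $O(\se)$. By Lemma~\ref{turn} it remains so until $\xi\le0$. Hence $\xi\le O(\se)$. If $b\lesssim-1$, then $\dot z\lesssim-1$ in $\{\xi\ge-\xi_0\}$ for a small constant $\xi_0$. The orbit leaves this set by Lemma~\ref{turn}, and by \eqref{VD} it can re-enter only to depth $O(\eps)$.

(ii) In a clean window the orbit follows the outer branches away from this fold, or jumps regularly from the other fold. It is then captured on the right branch, and the claim follows from Proposition~\ref{pulse} and (i). In general the window contributes $O(\eta)$, and it remains to consider the stay in $\{\xi>0\}$ allowed by (i). For $t_*=t_0$ we apply Lemma~\ref{norm}(ii).

Let $t_*=t_3$. The times with $p\le\eta$ contribute $O(\eta)$. Those with $p\ge\eta$ form at most two intervals. On each, except for a final time $\se$, Lemma~\ref{branch} gives $V=-\dot z/p+O(\eps)>0$. So only the interval on which $\xi$ increases matters, and there the orbit follows
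\begin{equation}\label{red}
\frac{dt}{d\xi}=\frac{p}{h(x_f)-h(x)-b(t)} .
\end{equation}
It starts at $\xi=O(\sqrt\eta)$. This is clear if it starts at $p=\eta$. If it starts at time $t_3+\eta$, it follows from $z\ge F(x_f)-O(\eta)$, which holds because the window is not clean. The right side of \eqref{red} decreases with $t$. So the orbit reaches each value of $\xi$ at most $O(\sqrt\eta)$ earlier than the singular canard does. Substitution in $\int p\,dt$ gives the bound $K_-+o_\eta(1)$.

(iii) Let the first zero of $V$ occur at $\xi=\xi'$, necessarily after time $t_*-\eta$. If the orbit later visits $\{\xi<-\rho\}$, it is captured on its way back, since $\eta\ll\rho$. If $\xi'>x_f$ this does happen: by Lemma~\ref{turn} the orbit returns through $x=0$ with $z\le0$, and jumps beyond $x=\frac32x_f$.

Suppose $\xi'\le x_f$. A segment with $V>0$ is a graph satisfying
\[
\eps V\,dV/d\xi=pV+h(x)-h(x_f)+b(t).
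\]
Since $b$ decreases, a later graph cannot cross the first one from below. So a later segment that starts from $V=0$ in $[-\rho,\xi']$ stops before $\xi'$.
\end{proof}

\subsection{The rescaled system}\label{sec-chart}

Let $\Xi=\xi/\se$ and use the time $t/\se$. When $\beta$ is bounded, the equations for $(\Xi,V)$ converge in $C^1$, on compact sets and bounded time intervals, to
\begin{equation}\label{lim}
\Xi'=V,\qquad V'=\Xi(\alpha V-a_0)+\beta,\qquad\beta\text{ constant}.
\end{equation}
Here $V_0=a_0/\alpha$ and $D'=\alpha\Xi D+\beta$. Fix $M_0\ge2$ such that $\dot z\asymp-\xi$ whenever $|\beta|\le3\sigma$ and $|\Xi|\ge M_0$. Lemma~\ref{turn} then applies in both regions $\pm\Xi\ge M_0$.

\begin{lemma}\label{chart}
\begin{enumerate}
\item[(i)] For $\beta<0$, every orbit of \eqref{lim} in $\{D\le0\}$ tends to the equilibrium.
\item[(ii)] Let $\sigma/2\le\beta\le2\sigma$. There is $M>M_0$ such that an orbit of \eqref{lim} or \eqref{S} that turns back from $\{\Xi\ge M\}$ has $D>0$ when it next increases through $\Xi=-1$. For \eqref{S} this takes a bounded time $t$.
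\item[(iii)] For $\beta=\sigma$, every nonconstant orbit of \eqref{lim} has $\sup\Xi=+\infty$ in forward time, and all but at most one of them enter $\{D>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathcal L=\frac\alpha2(\Xi-\beta/a_0)^2-D-V_0\log(-D)$ is proper on $\{D<0\}$. It has its minimum at the equilibrium, and $\mathcal L'=\beta V^2/(V_0|D|)$. LaSalle's principle gives (i).

(ii) Suppose first that the orbit reaches $\Xi\le-M_1$. By Lemma~\ref{turn} it comes back with $V>0$, so with $D\ge-O(1)$. As long as $D<0$ and $\Xi\le-1$ we have $dD/d\Xi\gtrsim1$. So for $M_1$ large, $D$ becomes positive before $\Xi=-1$.

Now let the orbit return from $\Xi\ge M$. Since $z$ decreases in $\{\Xi\ge M_0\}$ and $\eps V=z-F(x)$, it has $V\lesssim-M^2$ at $\Xi=M_0$. For \eqref{lim}, use $V-\alpha\Xi^2/2$ in place of $z/\eps$. Moreover $|dV/d\Xi|\lesssim M_1$ while $V\le-1$ and $|\Xi|\le M_1$. So the orbit reaches $\Xi=-M_1$ if $M\gg M_1$.

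(iii) Once $D>0$, we have $\Xi'\ge V_0$ and $\Xi\to\infty$. Consider a nonconstant orbit that remains in $\{D<0\}$. It is unbounded, because $\mathcal L$ increases and $D'>0$ on $\{D=0\}$. By the proof of (ii) it has $\Xi\ge-M_1$, and a bound on $|\Xi|$ would bound $V$. So $\sup\Xi=\infty$, and by (ii) the orbit ends as a graph $0<V<V_0$ over $[M,\infty)$. Such graphs solve $dV/d\Xi=\alpha\Xi-(a_0\Xi-\beta)/V$. The difference of two of them would grow without bound, so there is at most one.
\end{proof}

\subsection{The delayed Hopf bifurcation}\label{sec-pause}

We first construct an exact solution that stays near the frozen equilibrium during the whole pause. Let $\Omega$ be the square in the complex $t$-plane with diagonal $[t_0-1,t_0+4T_p]$. Integrating \eqref{Xdd} along rays from the left vertex gives $|\dot w|\lesssim\sigma\se\,e^{-k|t-t_0+1|/2}+\delta$. So $w$ is holomorphic in $\Omega$ and $|\beta|\le C\sigma$ there, with $C$ independent of $\sigma$.

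Put $x=x_f+\se A$, $z=F(x_f)+\eps B$ and $\zeta_\pm=\pm i\sqrt{a_0}A-B$. Then
\[
\se\,\dot\zeta_\pm=\pm i\sqrt{a_0}\,\zeta_\pm+R_\pm,\qquad R_\pm=-\beta+O(|A|^2+\eps|A|),
\]
with $R_\pm$ polynomial in $A$. We solve
\[
\zeta_\pm(t)=\frac1{\se}\int^te^{\pm i\sqrt{a_0}(t-t')/\se}R_\pm\,dt'
\]
along straight segments, from the bottom vertex for $\zeta_+$ and from the top vertex for $\zeta_-$. On these segments the kernel has modulus at most $e^{-\sqrt{a_0/2}\,|t-t'|/\se}$. For $\sigma<\sigma_0$ the right side is therefore a contraction of a ball of radius $O(\sigma)$ in the bounded holomorphic functions on $\Omega$. Its fixed point gives a solution $(\bar x,\bar z)$ of \eqref{S}, which is real on the real axis by symmetry.

On $[t_0-\frac12,t_0+3T_p]$ put $\ell=t-t_0+1$. By Cauchy's estimates, the $j$-th derivatives of $\bar A$ and $\bar B$ are $O(\ell^{-j})$. Hence $a_0\bar A=-\beta+O(\se)$. Put $\bar p=F'(\bar x)/\se$ and $\bar q=h'(\bar x)$. For small $\sigma_0$, the equation $\Lambda^2-\bar p\Lambda+\bar q=0$ has a nonreal root
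\[
\Lambda=\frac{\alpha\beta}{2a_0}+i\sqrt{a_0-\Big(\frac{\alpha\beta}{2a_0}\Big)^2}+O(\se).
\]
For any other solution put $\zeta_0=\Lambda(A-\bar A)-(B-\bar B)$. With $^*$ denoting conjugation and $\Lambda_1=\se\dot\Lambda/(\Lambda-\Lambda^*)$, we find
\[
\se\dot\zeta_0=(\Lambda+\Lambda_1)\zeta_0-\Lambda_1\zeta_0^*+O(|\zeta_0|^2).
\]
The coordinate $\zeta=\zeta_0+\Lambda_1\zeta_0^*/(\Lambda^*-\Lambda)$ removes the second term:
\begin{equation}\label{nf}
\se\,\dot\zeta=(\Lambda+\Lambda_1)\zeta+R,\qquad|\Lambda_1|\lesssim\frac{\se}\ell,\qquad\frac{|R|}{|\zeta|}+|D_\zeta R|\lesssim\frac\eps{\ell^2}+|\zeta| .
\end{equation}
A \emph{small oscillation} is one turn of $\zeta$ around $0$. We write $Z$ for a variation expressed in the coordinate $\zeta$, so that $\|U\|\asymp\eps|Z|$.

\begin{theorem}\label{pause}
Consider an orbit whose descents are regular up to time $t_0-\eta$. Let $t_1$ be the first time $\ge t_0+\eta$ with $|\zeta|\le r$, and let $t_2>t_1$ be the next time with $|\zeta|=r$. Then
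\[
t_1=t_0+O(1),\qquad|\zeta(t_1)|\ge e^{-O(1/\se)},\qquad\beta(t_2)=\sigma+o(1).
\]
The orbit makes $(N_2+o(1))/\delta$ small oscillations between $t_1$ and $t_2$, and every variation satisfies
\begin{equation}\label{conf}
\frac{Z(t_2)}{\zeta(t_2)}=(1+O(r))\,\frac{Z(t_1)}{\zeta(t_1)} .
\end{equation}
\end{theorem}

\begin{proof}
After capture, $D<0$ and $\Xi\le O(1)$. If $V<-1$, then soon either $V=-1$ or $\Xi\le-M_0$. From the latter region the orbit returns in bounded time with $V>0$. So it reaches a fixed compact subset of $\{D\le0\}$ in the $(\Xi,V)$-plane. Lemma~\ref{chart}(i) gives $t_1=t_0+O(1)$.

In the disc $|\zeta|\le r$ we have $V=O(r)$, whereas a regular orbit has $|V|\ge\min V_0$ near $x=x_f$. So $|\zeta(t_0-\eta)|>r$, and the lower bound on $|\zeta(t_1)|$ follows from \eqref{nf}.

By \eqref{beta}, $\re\Lambda\lesssim-1$ on $[t_1,t_0+\frac12T_p]$ and $\re\Lambda\gtrsim1$ after $t_0+\frac32T_p$. Moreover, for $t\ge t_0+\frac12T_p$,
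\[
\frac1{\se}\int_{t_1}^t\re\Lambda=\frac{\alpha\,(\beta(t)^2-\sigma^2+o(1))}{4a_0\nu\delta}.
\]
In the disc, $\se\frac d{dt}\log|\zeta|=\re\Lambda+O(r)$. So $|\zeta|$ decays exponentially on the first of these intervals, is exponentially small in $1/\delta$ between them, and grows exponentially on the second. Up to the exit from the disc, therefore,
\begin{equation}\label{integrable}
\frac1{\se}\int\Big(\frac\eps{\ell^2}+|\zeta|\Big)dt=O(r).
\end{equation}
Thus $\log\zeta$ increases by $\eps^{-1/2}\int\Lambda+O(\log\frac1\delta)$. Since $\eps^{-1/2}=o(1/\delta)$, the real part gives $\beta(t_2)=\sigma+o(1)$, and the imaginary part gives the number of turns. Finally, $\se\frac d{dt}(Z/\zeta)=O(\eps/\ell^2+|\zeta|)\,|Z/\zeta|$, and \eqref{conf} follows from \eqref{integrable}.
\end{proof}

\begin{lemma}\label{entry}
Suppose that the orbit is captured on the right branch at a distance $\gtrsim1$ from the fold. Let a variation be slow, with phase $\theta$, at the beginning of this last descent, or equal to $(\dot x,\dot z)$ at a later time, with $\theta=1$. Then $|\zeta(t_1)|=r$ and
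\[
Z(t_1)/\zeta(t_1)=\eps^{-1/2}\,\tilde\theta\,(\Lambda(t_1)+O(r)),\qquad\tilde\theta\text{ real},\quad\tilde\theta/\theta\asymp1 .
\]
\end{lemma}

\begin{proof}
Until $\Xi=-M_0$ we have $\dot z\asymp|p|$, so $V\asymp1$ by \eqref{VD}. Also $p\lesssim-\se$ and $\dot w=O(\se)$. So $\varrho$ stays bounded in \eqref{ric}, the phase changes by a bounded factor, and $\omega=O(\eps\theta)$. At $\Xi=-M_0$ the variation is thus $\tilde\theta$ times the vector field, with a relative error $o(1)$ in the coordinates $(A,B)$. The remaining rescaled time is bounded and \eqref{lim} is autonomous, so this is still true at $t_1$. Now use \eqref{nf}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{The surge and the return map}

Let $\Pi$ be the period map of \eqref{S}, started when $X$ decreases through $\frac32\gamma$. Let $\mathcal B$ be a small closed disc centred at the limiting position $P_n$ of the node at that time.

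During the surge $b^-\lesssim-1$. By Proposition~\ref{saddle}(i), every orbit in $\mathcal Q$ settles on the left branch in bounded time, and orbits that start in $\mathcal B$ never leave it. By Lemma~\ref{branch} the orbit follows the reduced equation, which attracts it to $x_n(X)$. In the following jump of the Regulator it follows the solution of (HJ), so it crosses $\Sigma^-$ after $t_J$. Along the way, variations as in Lemma~\ref{branch} satisfy $\dot v/v=q/p+O(\eps)$. On the slow branch of the Regulator, $\delta\,dt\to g'(X)\,dX/G(X)$. So over the two halves of the surge together, $\log|v|$ changes by
\begin{equation}\label{surge}
-(C_3+o(1))/\delta .
\end{equation}

\subsection{Uniqueness below the threshold: parts (a) and (b)}\label{sec-upper}

From $t_J$ to $t_0-\eta$ all descents are regular. Proposition~\ref{saddle} and Theorem~\ref{pause} then take the orbit to time $t_2$.

By Lemma~\ref{chart}(iii) and compactness of the circle $|\zeta|=r$, the orbit reaches $\Xi=M$ a bounded rescaled time after $t_2$. That stay in $\{\Xi\ge M_0\}$ has bounded length, and Lemma~\ref{norm}(ii) applies to it. By Lemma~\ref{chart}(ii), the next approach to the fold has $D>0$. By \eqref{Dest} the orbit then jumps, at a height at least $F(x_f)-o(1)$, and lands on the left branch. From $t_2$ to this landing, which takes bounded time,
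\begin{equation}\label{exit}
\int p_+dt\le K_++o(1).
\end{equation}
All later descents are regular until $t_3-\eta$. Proposition~\ref{saddle} then returns the orbit to the left branch. Hence $\Pi(\mathcal Q)$ lies within $o(1)$ of $P_n$, and $\Pi$ has a fixed point by Brouwer's theorem.

Since $V\ge V_0$ on regular descents, the time between two regular pulses tends to $T(w)$ uniformly as $\eps$ and $W$ tend to $0$. The number of pulses on which $W$ exceeds a given level is bounded, because $\int|\dot w|dt=O(1)$. Integrating $1/T(w)$ over $[0,t_0]$ and $[t_2,t_3]$ gives the two pulse counts. This proves (a).

Now follow a variation along an orbit that starts in $\mathcal B$. Changes of norm, and the decomposition into two variations as in Lemma~\ref{branch}, are needed a bounded number of times and cost powers of $\eps$. The other contributions to $\log\|D\Pi\|$ are as follows.
\begin{itemize}
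\item The surge contributes \eqref{surge}.
\item The regular pulses contribute $O(1+\eps/\delta)$, by Proposition~\ref{pulse} and \eqref{sum}.
\item The pause contributes at most $O(\eps^{-1/2})$, by Theorem~\ref{pause}.
\item The three bounded intervals around $t_0$, $t_2$ and $t_3$ contribute at most $\eps^{-1}\int p_+dt+O(\eps^{-1/2})$, by Lemma~\ref{norm}(i).
\end{itemize}
With the integral taken over these three intervals, we obtain
\begin{equation}\label{upper}
\log\|D\Pi\|\le-\frac{C_3+o(1)}\delta+\frac1\eps\int p_+dt\le-\frac{C_3+o(1)}\delta+\frac{2K_++K_-+o_\eta(1)}\eps .
\end{equation}
The second inequality uses Proposition~\ref{saddle}(ii) and \eqref{exit}. If $\delta\le\kappa\eps$ with $\kappa<\kappa_*$, the right side is negative for small $\eta$. So $\Pi$ is a contraction of $\mathcal B$, and $\Pi(\mathcal Q)\subset\mathcal B$. This proves (b).

\subsection{A cycle with three canards}

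A \emph{long canard} at a fold is a segment with $V>0$ that ends at a turning point with $2x_f-2\eta<\xi<2x_f-\eta$. We look for a periodic orbit with a long canard near each of $t_0$, $t_2$ and $t_3$. The parameter sets on which this happens are very thin. To find them, we make the oscillation counts of (a) continuous.

Let $\chi(x)$ equal $1$ for $x\le-x_f+\eta$, equal $0$ for $x\ge-x_f+2\eta$, and be affine in between. For an orbit starting in $\mathcal B$, let $\Psi(t)$ be the sum of $\chi(x)$ over the critical points of $x$ in $(t_J,t]$. Extend $\bar x$ by a constant to $t\le t_0-\frac12$, and let $\mathcal N(t)$ be the number of upward zeros of $x-\bar x$ in $(t_J,t]$. Let $\hat t=t_2+O(1)$ be such a zero, taken after the regular pulses have resumed. Define
\[
\Phi_1=\Psi(t_0+T_p),\qquad\Phi_2=\mathcal N(\hat t)-\Psi(\hat t),\qquad\Phi_3=\Psi(\hat t)+\sum\chi(-x),
\]
where the last sum runs over the critical points of $x$ from $\hat t$ to the end of the period. Moving $\hat t$ forward by one pulse adds $1$ to $\mathcal N$ and $\Psi$ and subtracts $1$ from that sum. So the $\Phi_i$ do not depend on the choice of $\hat t$.

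The $\Phi_i$ are continuous in the initial point and the parameters. Indeed, a critical point in the support of its weight is either the landing point of a regular jump, or lies near $x=-x_f$ or beyond while $b^+\le O(\eta)$, or is the reflection of such a point. In all cases $\eps\ddot x=-\dot z\neq0$ there. The zeros of $x-\bar x$ are simple too. Before $t_0-\eta$ this holds because $|V|\gtrsim1$ at them. Later it holds because $\eps(\dot x-\dot{\bar x})=\bar z-z$ at a zero, and the two solutions are distinct.

The intervals $[t_0-\eta,t_1]$ and $[t_2,\hat t\,]$ contain only $O(\eps^{-1/2})$ zeros. To see this, take an arc between two zeros on which $x>\bar x$. If $\Xi\ge-2M_0$ on it, then $(A-\bar A,B-\bar B)$ solves a linear system with bounded coefficients in rescaled time, and a half turn takes a time $t\gtrsim\se$. Otherwise the arc goes back from $\Xi=-2M_0$ to $-M_0$. There $V=O(1)$, by \eqref{VD} and $\dot z\asymp|p|$, and this again takes a time $\gtrsim\se$. Together with (a) and Proposition~\ref{saddle}(iii), this gives
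\begin{equation}\label{Phi}
\big(\Phi_1/\log\tfrac1\eps,\ \delta\Phi_2,\ \delta\Phi_3\big)=(N_1,N_2,N_3)+o(1).
\end{equation}

Replace $g$ by $\mu g$, and let $(\mu,b_2,\sigma)$ range over a small closed ball around the given values, with $\mu$ near $1$. This does not move $P_n$. The map $(\mu,b_2,\sigma)\mapsto(N_1,N_2,N_3)$ is continuous and injective: by strict monotonicity, $N_1$ determines $\mu$, then $N_3$ determines $b_2$, and then $N_2$ determines $\sigma$. On the product of $\mathcal B$ with this ball, the continuous map
\[
(P_0,\mu,b_2,\sigma)\longmapsto\big(P_0-\Pi(P_0),\ \Phi_1/\log\tfrac1\eps,\ \delta\Phi_2,\ \delta\Phi_3\big)
\]
is uniformly close to the injective map $(P_0-P_n,N_1,N_2,N_3)$. The latter has Brouwer degree $\pm1$ at the image of the centre. So for small $\eps$ the former covers a fixed ball around that image. We obtain parameters and a fixed point of $\Pi$ for which
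\[
\Phi_1\in\tfrac12+\mathbb Z,\qquad\Phi_2\in\mathbb Z,\qquad\Phi_3\in\tfrac12+\mathbb Z .
\]
Regular pulses have weight $1$. So this periodic orbit has a critical point of fractional weight, and hence a long canard, near each of $t_0$, $t_2$ and $t_3$. By Proposition~\ref{saddle}(iii), the first and the third begin at a section, and the preceding descents are regular. By \S\ref{sec-upper}, the second can be taken to begin at the first passage through $\Xi=M$ after $t_2$.

\subsection{Instability above the threshold: part (c)}

We show that this cycle attains the bound \eqref{upper}.

\begin{lemma}\label{amplify}
Let $\|U\|=1$ at the beginning of one of the three long canards. Let $t'$ be the time at which $\xi=\eta$, and put $E(t)=\exp(\eps^{-1}\int_{t'}^tp)$. Suppose that $|\omega|\gtrsim\se E$ from $t'$ to the turning point. Then the orbit jumps back to the branch it came from, and arrives there with $m>0$ and $\log|v|\ge(K_\pm-o_\eta(1))/\eps$, where the sign is that of the fold.
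\end{lemma}

\begin{proof}
For the first and third canards we have $t'\le t_*+O(\eta)$. Indeed, the orbit is not yet captured. So $\xi\ge-\eta$ at time $t_*+\eta$, and afterwards $V\ge V_0$ in $\{\xi\le0\}$, while $V\ge1/(2L)$ in $\{0\le\xi\le\eta\}$ by Lemma~\ref{turn}. For all three canards the time from the beginning to $t'$ is therefore bounded independently of $\eta$, and Lemma~\ref{norm}(i) gives $\|U(t')\|\le e^{O(\eta)/\eps}$.

After $t'$ we have $p\ge p_0\asymp\eta$. By Lemma~\ref{branch} the orbit follows \eqref{red} until a time $\se$ before the turning point. In that last time $z$, and hence $\xi$, changes by $o(1)$. For the first two canards $b=o(1)$. The third is at most $O(\eta)$ behind the singular canard, by the monotonicity of \eqref{red}. In each case $\eps\log E\ge K_\pm-o_\eta(1)$ at the turning point.

The slope $n=v/u$ satisfies $\eps\dot n=\eps q+n(n-p)$. If $|n|>p_0/2$ held from $t'$ until $x=0$, then $\|U\|$ would grow there by a bounded factor only. For small $\eta$ this contradicts $|\omega|\gtrsim\se E$. So $n$ enters the invariant interval $|n|\le p_0/2$ before $x=0$. After a further time $o(1)$ we have $n\asymp\eps$, for as long as $p\ge p_0$. At the turning point $\omega=\dot zu$, so $|v|\gtrsim\eps|\omega|$.

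The orbit now returns to $\xi=\eta$ with $z$ decreasing. It reaches $x=\frac32x_f$ in a further time $O(\eps)$, during which $n$ stays positive and $O(\eps)$. While $n>0$, $|v|$ increases.
\end{proof}

Start with a variation in the cone $|m|\le2/p_0$ at the fixed point, where $p\le-p_0$ on $\mathcal B$. We check the hypothesis of the lemma three times.

\emph{The first canard.} The variation is slow at the section, and we may assume $\theta\asymp\|U\|=1$. Since $\dot b\lesssim-\se$ and $\dot x<0$, Lemma~\ref{branch} gives $\omega>0$. System \eqref{phase} reads
\[
\dot\omega=p\omega/\eps+|\dot b|V\theta,\qquad\dot\theta=\omega/(\eps V^2).
\]
So $\omega$ stays positive and $\theta$ increases. Integration over $0\le\xi\le\eta$ gives $\omega(t')\gtrsim\se$, and then $\omega\ge\omega(t')E$.

\emph{The second canard.} After the first canard the orbit is captured on the right branch. By Lemma~\ref{entry} and \eqref{conf}, the pause changes $|Z|$ by a bounded factor, and at $t_2$ the variation is a real multiple of $(\Lambda(t_1)+O(r))\zeta$. The vector field there has the direction of $(\Lambda(t_2)+O(r))\zeta$. Both eigenvalues have imaginary part $\asymp1$, while $\re\Lambda(t_1)<0$ and $\re\Lambda(t_2)\gtrsim1$. For small $r$ the two directions are thus transverse. Normalising $\|U(t_2)\|=1$, we get $|\omega(t_2)|\gtrsim1$.

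Put $E_2(t)=\exp(\eps^{-1}\int_{t_2}^tp)$. The orbit reaches $\Xi=M$ in bounded rescaled time, and then $x$ is monotone with $p>0$ up to the turning point. So $\|U\|\lesssim E_2$ by Lemma~\ref{norm}(i), and $|u|\lesssim E_2/\se$. Since $\dot w=O(\delta)$, equation \eqref{phase} gives
\[
\omega/E_2=\omega(t_2)+O(\delta/\se).
\]
Hence $|\omega|\gtrsim E_2\gtrsim E$.

\emph{The third canard.} The argument is the same as for the first.

\medskip
The estimates \eqref{sum} and \eqref{surge} are two-sided. So $D\Pi$ maps the cone into itself, and multiplies $|v|$ by at least
\[
\exp\Big(\frac{2K_++K_--o_\eta(1)}\eps-\frac{C_3+o(1)}\delta\Big).
\]
If $\delta\ge\kappa\eps$ with $\kappa>\kappa_*$, and if $\eta$ and the parameter ball are small, this exceeds $1$. Then $D\Pi$ has a real eigenvalue of modulus greater than $1$. Its determinant is $\exp(\eps^{-1}\int p\,dt)$. This is less than $1$, because the surge contributes an amount $\lesssim-1/\delta$ to the integral, while $\int p_+dt=o(1/\delta)$. The fixed point is thus a hyperbolic saddle, and it persists on an open set of parameters.

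As a fixed point of $\Pi^2$, the saddle has index $-1$. Since $\Pi^2$ maps $\mathcal B$ into its interior, the total index is $1$. So $\Pi^2$ has another fixed point. This proves (c).

\subsection{Uniqueness for most parameters: part (d)}

By (b) we may assume $\delta\gtrsim\eps$, so that the sum \eqref{sum} is bounded. For small $s_0$ all previous estimates hold uniformly in $s$, and $t_0$ and $t_3$ do not depend on $s$. Consider the orbit that starts at $P_n$. Its derivative with respect to $s$ is
\begin{equation}\label{duh}
\partial_s(x,z)(t)=\int^tU_{t'}(t)\,dt',
\end{equation}
where $U_{t'}$ is the variation equal to $(\dot x,\dot z)$ at time $t'$. The derivative of a section time with respect to $s$ is minus the phase of \eqref{duh}. By Proposition~\ref{pulse} and \eqref{sum}, each $U_{t'}$ created during a run of regular pulses has a phase $\asymp1$ at all later sections of that run. We remove three sets of values of $s$, one for each canard.

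\emph{A remark on windows.} Suppose that the window at $t_*$ is not clean. Then $z\ge F(x_f)-O(\eta)$ at time $t_*-\eta$. By Proposition~\ref{pulse}, some descent has crossed a level $\xi\asymp-\sqrt\eta$ at a time $t_*-O(\sqrt\eta)$. For $\xi<0$ the right side of \eqref{red} increases with $t$, so its solutions do not separate as $\xi$ decreases. That descent therefore crossed the section within $O(\sqrt\eta)$ of $t_*-T_*(s)$. Here $T_*>0$ is the travel time of the singular solution that reaches the fold at $t_*$. It is smooth in $s$: it equals $\int_{-\rho}^0d\xi/V_0$ for $t_0$, and comes from a separatrix of the folded saddle for $t_3$.

Suppose now that, for $s$ in an interval $J$, the section times in a fixed neighbourhood of $t_*-T_*$ have derivative $\asymp-S$, with $S$ large. Each of them crosses this neighbourhood in an $s$-interval of length $\asymp1/S$. So the $s\in J$ with an unclean window lie in
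\begin{equation}\label{meas}
O(1+S|J|)\text{ intervals of total length }O(\sqrt\eta)\,(|J|+1/S).
\end{equation}
The constants do not depend on $\eta$, because all earlier descents end a fixed time before $t_*$.

\emph{The entry to the pause.} The surge contributes $O(1)$ to the phase of \eqref{duh}, by exponential decay. So at sections near $t_0-T_*$ this phase is $\asymp t_0\asymp\log\frac1\eps$. By \eqref{meas}, after removing $O(\log\frac1\eps)$ intervals of total length $O(\sqrt{\eta_1})$, the window of half-width $\eta_1$ at $t_0$ is clean.

\emph{The exit from the pause.} For the remaining $s$, Lemma~\ref{entry} and \eqref{duh} show that $Q=\partial_s\zeta/\zeta$ is $O(\eps^{-1/2}\log\frac1\eps)=o(1/\delta)$ at time $t_1$. The construction of \S\ref{sec-pause} works for small complex $s$ and gives \eqref{nf} with $e^s\Lambda$ in place of $\Lambda$. By Cauchy's estimates, its error terms keep their bounds after differentiation in $s$. Hence
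\[
\se\,\dot Q=e^s\Lambda+o(1)+O(\eps/\ell^2+|\zeta|)(1+|Q|).
\]
By \eqref{integrable}, $Q(t_2)=(2\pi ie^sN_2+O(r))/\delta$. The orbit crosses the circle $|\zeta|=r$ transversally. For small $r$, the exit angle $\arg\zeta(t_2)$ therefore has derivative $\asymp1/\delta$ with respect to $s$.

In the coordinates $(A,B)$, the parameter $s$ only changes the speed of \eqref{lim}. So the exceptional orbit of Lemma~\ref{chart}(iii) meets the circle in at most one point, independent of $s$. We remove the $s$ whose exit angle is within $\eta_2$ of that point. They form $O(1/\delta)$ intervals of total length $O(\eta_2)+o(1)$.

For the other $s$, compactness shows that the orbit reaches a point with $\Xi\ge2$ and $D\asymp1$ in bounded rescaled time. It then jumps as in Proposition~\ref{pulse}, with $\int p_+dt=O(\se)$. At that point $\|\partial_s(x,z)\|\lesssim\eps/\delta$. Follow the variation with this initial value. By Lemma~\ref{norm}(i) and \eqref{jump}, it has $|u|\lesssim V\se/\delta$ in the jump, hence $|v|\lesssim\se/\delta$. During the landing, the equation $\eps\dot u=pu-v$ gives $\int|u|\lesssim\se/\delta+\int|v|$. By Gronwall's inequality, this variation has phase $O(\se/\delta)$ at the next section, and hence at all later ones.

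\emph{The entry to the surge.} The regular pulses after the pause last a time $\asymp1/\delta$. So at sections near $t_3-T_*$ the phase of \eqref{duh} is $\asymp1/\delta$. Apply \eqref{meas} to each of the $O(1/\delta)$ remaining intervals. After removing a set of measure $O(\sqrt{\eta_3})$, the window of half-width $\eta_3$ at $t_3$ is clean. Choosing $\eta_1$, $r$, $\eta_2$, $\eta_3$ in this order, we make the total removed measure as small as we like.

\emph{Contraction.} Fix a remaining $s$. Consider an orbit from $\mathcal B$ that satisfies the three conditions above, with the margins on $z$ and on the exit angle halved. It has $\int p_+dt=O(\se)$ on the three intervals in \eqref{upper}. So $\log\|D\Pi\|\le-(C_3+o(1))/\delta$ at its initial point. In the same way, the first half of the surge makes the derivative of the orbit with respect to its initial point exponentially small at all times in $[0,t_3+O(1)]$. The values of $z$ in the windows, and the exit angle, thus vary by exponentially small amounts. By continuity along the radii of $\mathcal B$, every orbit from $\mathcal B$ satisfies the three conditions with halved margins. Hence $\Pi$ is a contraction of $\mathcal B$. This proves (d) and completes the proof of Theorem~\ref{main}.\qed

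\section{Conclusion}\label{sec-concl}

The pulses and the delayed Hopf bifurcation have no net effect on the stability of the cycle at the exponential scale $1/\delta$. Stability is decided by the surge and by at most three canards: one on entering the pause, one on leaving it, and one before the surge. All three can be almost maximal on the same cycle, and this gives the threshold $\kappa_*$. Below it, the picture proposed in \cite{KVDC} is correct, and a single stable cycle passes through every canard transition. Above it, uniqueness fails on an asymptotically dense set of parameters but survives for most of them.

Several questions remain. We have not treated the borderline $\delta/\eps\to\kappa_*$, or pauses with $\sigma\ge\sigma_0$. In particular we say nothing about pauses that begin at a node. We expect the exceptional set in (d) to be exponentially small, but have only proved that its measure tends to zero. We have not described the additional dynamics above the threshold, which may include horseshoes. Finally, the results are asymptotic. For the numerical values of \cite{KVDC} one finds $N_1\approx0.01$, so the pulses before the pause, and the first canard with them, should appear only for extremely small $\eps$.

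\end{document}
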